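\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf A Short Proof of the Polynomial Apex Minor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a $t$-vertex graph that becomes planar when some vertex of degree
$d$ is deleted. Hendrey and Wood [2025] proved that $A$-minor-free graphs of
radius at most $r$ have no $16rtd\times16rtd$ grid minor, and hence have
treewidth polynomial in $r$ and $t$. We give a half-page deterministic proof.
It builds the branch set of the apex vertex first, and then finds the rest of
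$A$ along the rows and columns that this set misses. With a second application
of the same idea, we reduce $16rtd$ to $4t+8rd$. This improves the worst-case
bound from $O(rt^2)$ to $O(rt)$.
\end{abstract}

\section{Introduction}
\label{Intro}

The Grid Minor Theorem of Robertson and Seymour~\cite{RS86} says that grid
minors\footnote{Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. The
\emph{$n\times n$ grid} has vertex-set $[n]^2$, with two vertices adjacent when
their Euclidean distance is $1$. Its \emph{column $i$} is $\{i\}\times[n]$ and
its \emph{row $i$} is $[n]\times\{i\}$. A \emph{model} of $H$ in $G$ assigns to
each $u\in V(H)$ a non-empty \emph{branch set} $B_u\subseteq V(G)$ inducing a
connected subgraph, so that these sets are pairwise disjoint and $G$ has an
edge between $B_u$ and $B_v$ whenever $uv\in E(H)$. If such a model exists then
$H$ is a \emph{minor} of $G$; otherwise $G$ is \emph{$H$-minor-free}. A graph
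has \emph{radius} at most $r$ if some vertex is within distance $r$ of all the
others. We write $\tw(G)$ for the treewidth of $G$, and $O^\ast$ suppresses
polylogarithmic factors.} are the only obstructions to small treewidth. We use
the following quantitative form, due to Chuzhoy and Tan. (A recent preprint of
Hajiaghayi~\cite{Haj26} announces the exponent $6$ in place of $9$.)

\begin{thm}[\cite{CT21}]
\label{GMT}
Graphs with no $k\times k$ grid minor have treewidth $O^\ast(k^9)$.
\end{thm}

Robertson, Seymour and Thomas~\cite[(1.3), (1.4)]{RST94} showed that a small
grid contains all planar graphs of a given order.

\begin{lem}[\cite{RST94}]
\label{Planar}
The $2t\times2t$ grid contains every planar graph on at most $t$ vertices as a
minor.
\end{lem}

So excluding a planar minor bounds the treewidth. Now consider an \emph{apex}
graph $A$, meaning that $A-z$ is planar for some vertex $z$.
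Eppstein~\cite{Epp00} proved that the treewidth of an $A$-minor-free graph is
bounded by a function of $A$ and its radius $r$. Demaine and Hajiaghayi
simplified his proof~\cite{DH04}, and obtained a bound linear in $r$ from the
Graph Minor Structure Theorem~\cite{DH08}. Hendrey and Wood~\cite{HW25} gave a
short inductive proof with a bound exponential in $r$. Their main theorem,
which has a longer probabilistic proof, was the first bound polynomial in both
$r$ and $|V(A)|$.

\begin{thm}[\cite{HW25}]
\label{Main}
Let $A$ be a $t$-vertex graph with a vertex $z$ of degree $d$ such that $A-z$
is planar, and let $G$ be an $A$-minor-free graph of radius at most $r$,
where\footnote{The conditions $r,d\geq1$ are implicit in~\cite{HW25}, since
otherwise $16rtd=0$. If $r=0$ then $G$ is a single vertex. If $d=0$ then $A$ is
planar, so $G$ has no $2t\times2t$ grid minor by Lemma~\ref{Planar}.}
$r,d\geq1$. Then the $16rtd\times16rtd$ grid is not a minor of $G$.
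Consequently $\tw(G)\in O^\ast(r^9t^9d^9)\subseteq O^\ast(r^9t^{18})$.
\end{thm}

Our main contribution is a short proof of Theorem~\ref{Main}, given in full in
Section~\ref{Simple}. As in~\cite{HW25}, the only outside results needed are
Lemma~\ref{Planar} and, for the last sentence, Theorem~\ref{GMT}.

The setting comes from Hendrey and Wood: cut a large grid into blocks, model
$A-z$ using crosses in the blocks, and model $z$ by short paths to a central
vertex. They start each path at the middle of a cross. The paths therefore
depend on the crosses, yet have to avoid the branch sets built from them. To
arrange this they double the model of $A-z$, choose the crosses at random, link
them by extra bars, and bound the probability of a collision by an independence
argument.

We fix the paths first. Their union $T$ is so small that it misses a row and a
column of every block, and these form the crosses. Keeping the rows and columns
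that miss a small set is a standard device; see Eppstein~\cite{Epp14} on grid
minors that survive vertex deletions. The point is that a cross need not touch
any particular path. Once it is enlarged to a component of its block minus $T$,
it has a neighbour in $T$ whenever $T$ enters the block at all.

The same method gives a stronger bound, which is proved separately in
Section~\ref{Linear}.

\begin{thm}
\label{Better}
Under the assumptions of Theorem~\ref{Main}, the $(4t+8rd)\times(4t+8rd)$ grid
is not a minor of $G$. Consequently
$\tw(G)\in O^\ast((t+rd)^9)\subseteq O^\ast(r^9t^9)$.
\end{thm}

Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite[Theorem~1.3]{GSTW26} bounded
the treewidth of such graphs by $O(t^4r+t^{2304})$. Theorem~\ref{Better} saves
a factor of $t$ in the first term.

\begin{cor}
If $A$ is a $t$-vertex apex graph, then $A$-minor-free graphs of radius at most
$r$ have treewidth $O(t^3r+t^{2304})$.
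\end{cor}

\begin{proof}
By \cite[Theorem~1.1]{GSTW26}, a graph that excludes both a $t$-vertex graph
and the $k\times k$ grid as minors has treewidth $O(t^2k+t^{2304})$. By
Theorem~\ref{Better} (or Lemma~\ref{Planar} if $d=0$), we may take $k=12rt$
for $r\geq1$.
\end{proof}

\section{Simple Proof}
\label{Simple}

For $S\subseteq[k]^2$, let $\Gamma_k(S)$ be the $k\times k$ grid together with
one new vertex whose neighbourhood is $S$.

\begin{lem}
\label{Key}
Let $G$ contain the $N\times N$ grid as a subgraph, and let $T$ be a non-empty
connected subgraph of $G$. Call $i\in[N]$ \emph{free} if $T$ meets neither
row~$i$ nor column~$i$. Let $I_1,\dots,I_k$ be consecutive intervals
partitioning $[N]$, each containing a free index. If $S\subseteq[k]^2$ and $T$
meets $I_a\times I_b$ for every $(a,b)\in S$, then $\Gamma_k(S)$ is a minor
of~$G$.
\end{lem}

\begin{proof}
Pick a free index $f_a$ in each $I_a$. The \emph{block} $Q_{a,b}$ is the
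subgrid on $I_a\times I_b$, and its \emph{cross} consists of its vertices in
column $f_a$ or row $f_b$. The cross is connected and avoids $T$, so it lies in
a component $C_{a,b}$ of $Q_{a,b}-V(T)$. Row $f_b$ has an edge between the
crosses of $Q_{a,b}$ and $Q_{a+1,b}$, and column $f_a$ has an edge between the
crosses of $Q_{a,b}$ and $Q_{a,b+1}$. So the $C_{a,b}$ form a model of the
$k\times k$ grid in $G-V(T)$. If $(a,b)\in S$, then $Q_{a,b}$ is connected and
meets $T$, so every component of $Q_{a,b}-V(T)$, including $C_{a,b}$, has a
neighbour in $T$. Adding the branch set $V(T)$ gives a model of $\Gamma_k(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $k:=2t$ and $n:=8rd$. By Lemma~\ref{Planar}, $A-z$ has a model in the
$k\times k$ grid. Form $S$ by taking one vertex from the branch set of each
neighbour of $z$. Then $|S|=d$ and $A$ is a minor of $\Gamma_k(S)$.

Suppose that $G$ has a $kn\times kn$ grid minor. Contracting its branch sets
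does not increase the radius, so we may assume that this grid is a subgraph of
$G$. Let $\alpha$ be within distance $r$ of every vertex, and let
$I_a:=\{(a-1)n+1,\dots,an\}$ for $a\in[k]$. For each $(a,b)\in S$, take a
shortest path in $G$ from $\alpha$ to some vertex of $I_a\times I_b$. The union
$T$ of these paths is connected and has at most $rd+1$ vertices. So at most
$2(rd+1)<n$ indices are not free, and each $I_a$ contains a free index. By
Lemma~\ref{Key}, $\Gamma_k(S)$ is a minor of $G$. Hence so is $A$, a
contradiction. The treewidth bound now follows from Theorem~\ref{GMT}.
\end{proof}

\section{Linear Upper Bound}
\label{Linear}

Here we prove Theorem~\ref{Better}. Above, each interval was long enough to
contain all the non-free indices at once. It is more economical to choose the
intervals after $T$. To do so, we need to know where the paths of $T$ should
end before the blocks exist, and the following form of Lemma~\ref{Planar} lets
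them all end on the diagonal. Its proof follows the route through Hamiltonian
planar graphs taken in~\cite{RST94}, with a standard walk around a spanning
tree as the first step; compare Gavoille and Hilaire~\cite{GH23}.

\begin{lem}
\label{Diagonal}
Let $t\geq2$. Every planar graph $H$ on at most $t$ vertices has a model in the
$2t\times2t$ grid in which each branch set contains a vertex of the form
$(a,a)$.
\end{lem}

\begin{proof}
Let $k:=2t$. We first show that $H$ is a minor of a Hamiltonian plane graph
$H'$ on $k$ vertices. By adding vertices and edges, assume that $H$ is a
connected plane graph on $t+1$ vertices, with a spanning tree $F$. Draw a
simple closed curve closely around $F$. It passes through each of the $k$
\emph{corners} of $F$, that is, the angles between consecutive edges of $F$ at
a vertex (a leaf has one corner). Put a vertex of $H'$ on the curve at each
corner, so that the curve becomes a Hamiltonian cycle $(v_1,\dots,v_k)$. Inside
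the curve, for each $u\in V(H)$, join the corners at $u$ by a path drawn near
$u$. Outside the curve, redraw each edge of $H-E(F)$ between the two corners
through which it leaves its ends. Discard parallel edges. Each edge $uw$ of $F$
runs alongside an edge of the cycle from a corner at $u$ to a corner at $w$, so
the paths form a model of $H$ in $H'$.

It now suffices to find a model $(B_1,\dots,B_k)$ of $H'$ in the $k\times k$
grid with $(a,a)\in B_a$ for all $a$. Colour an edge of $H'$ red if it lies on
or inside the cycle, and blue otherwise. By planarity,
\begin{equation}
\label{NoCross}
\text{no two edges $v_iv_b$ and $v_av_j$ with $i<a<b<j$ have the same colour.}
\end{equation}
The \emph{bend} of an edge $v_av_b$ with $a<b$ is the grid vertex $(a,b)$ if
the edge is red, and $(b,a)$ if it is blue. Let $B_a$ consist of $(a,a)$ and,
for each edge at $v_a$, the straight path from $(a,a)$ up to but not including
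the bend of that edge. Then $B_a$ is connected and lies in the union of row $a$
and column $a$. So a grid vertex $(a,b)$ can belong only to $B_a$ or $B_b$. If
$a<b$ and $(a,b)$ belongs to both, then there are red edges $v_av_j$ with $j>b$
and $v_iv_b$ with $i<a$, contrary to \eqref{NoCross}. The same holds for
$(b,a)$ with blue edges. Thus the sets $B_a$ are pairwise disjoint.

Finally, the bend of each edge $v_av_b$ has a neighbour in $B_a$ and a
neighbour in $B_b$. If the bend lies in neither set, add it to $B_a$. Distinct
edges have distinct bends, so the sets remain disjoint and connected, and now
$B_a$ is adjacent to $B_b$ for every edge $v_av_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Better}]
Let $k:=2t$ and $N:=2k+8rd$. By Lemma~\ref{Diagonal} applied to $A-z$, there is
a set $D\subseteq[k]$ of size $d$ such that $A$ is a minor of $\Gamma_k(S)$,
where $S:=\{(a,a):a\in D\}$. Suppose that $G$ has an $N\times N$ grid minor. As
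in Section~\ref{Simple}, assume that the grid is a subgraph of $G$, and let
$\alpha$ be within distance $r$ of every vertex.

There are $m:=\lfloor N/(4r)\rfloor\geq2$ multiples $i$ of $4r$ in $[N]$. For
each of them take a shortest path from $\alpha$ to $(i,i)$, and let $T$ be the
union of these paths. Each vertex of $T$ makes at most two indices non-free,
and each end $(i,i)$ only one. Every path has at most $r-1$ internal vertices,
so the number of non-free indices is at most
\[
2+m(2r-1)\;\leq\;2rm\;\leq\;N/2 .
\]
Hence at least $N/2=k+4rd$ indices are free. Working from left to right, we can
therefore cut $[N]$ into intervals $I_1,\dots,I_k$ such that $I_a$ contains at
least $4r$ free indices if $a\in D$, and at least one otherwise. For $a\in D$
we have $|I_a|\geq4r$, so $I_a$ contains a multiple $i$ of $4r$, and $T$ meets
$I_a\times I_a$ at $(i,i)$. By Lemma~\ref{Key}, $\Gamma_k(S)$ and thus $A$ is a
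minor of $G$, a contradiction. Theorem~\ref{GMT} gives the treewidth bound.
\end{proof}

\section{Open Problems}

Let $f(r,t)$ be the largest $n$ such that, for some $t$-vertex apex graph $A$,
some $A$-minor-free graph of radius at most $r$ has an $n\times n$ grid minor.
Hendrey and Wood~\cite{HW25} asked for the order of growth of $f$, and gave the
lower bounds $\Omega(t)$ and $\Omega(r\sqrt t)$ for large $t$.
Theorem~\ref{Better} shows that $f(r,t)\in O(rt)$. So $f(r,t)\in\Theta(t)$ for
each fixed $r\geq1$, and in general the remaining gap is a factor of
$O(\sqrt t)$. Is $f(r,t)\in O(t+r\sqrt t)$?

\end{document}
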